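# Lyapunov exponents of large sparse random matrices: the Cook–Derrida formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook and Derrida [*J. Stat. Phys.* 61:961–986, 1990] predicted the large-$N$ limit of the top Lyapunov exponent for products of independent $N\times N$ matrices with $K$ random entries at random positions in each row. We prove their formula for real or complex entries, in all three phases and on the phase boundaries. No symmetry is assumed, and the modulus and argument of an entry may be arbitrarily dependent. We also determine the finite-size effect. In the frozen phase the exponent falls short of its limit by $(\chi+o(1))/\log^2N$ for an explicit $\chi$. On two critical sets the constant is $\chi/4$. Everywhere else the error is at most a negative power of $N$.

## 1 Introduction

Cook and Derrida [7] proposed a formula for the top Lyapunov exponent of a product of large sparse random matrices. They obtained it from an analogy with directed polymers on a tree. The formula has three phases, governed by the mean of the entries, by a few extreme paths, and by interference between paths, respectively.

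The tree model has since been studied rigorously. Derrida, Evans and Speer [9] computed its free energy when the modulus and argument of a weight are independent. Medina-Espinosa and Moreno Flores [17] removed this independence except in a part of the frozen phase. Convergence of the associated complex martingales is treated in [3, 16].

For a product of $n$ matrices of size $N$, these results correspond to letting $N\to\infty$ first. The Lyapunov exponent requires $n\to\infty$ first. The tree picture fails after order $\log N$ steps, and from then on paths merge and may cancel. To our knowledge, the matrix formula has remained unproved. In this paper we prove it and identify the parameters at which finite-size effects are logarithmic. There are two further reasons for interest in the question.

First, most rigorous large-$N$ results concern dense matrices [5, 6, 15, 19] or weak disorder [11]. The sparse ensemble has freezing and interference transitions even when the entries have all moments.

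Second, Brunet and Derrida [4] predicted that a front made of $N$ particles is slowed by an amount of order $(\log N)^{-2}$. This was proved for branching random walks with selection [2] and for the noisy KPP equation [18]. Those models are monotone, whereas multiplication by signed matrices preserves no order. We show that the same law nevertheless holds.

Our proofs use the empirical characteristic function of the coordinates of the evolving vector. Its modulus satisfies a monotone KPP inequality up to sampling errors, whatever the signs of the entries. This replaces the KPP equation for the Laplace transform found by Derrida and Spohn [10] for positive weights on the tree, and it gives lower bounds.

The upper bounds combine truncation at a barrier, a martingale moment inequality and a killed random walk, a technique used on the tree by Kolesko and Meiners [16]. They also use a Fourier contraction estimate familiar from kinetic theory [13]. The sine profiles in both bounds go back to [4].

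## 2 Main results

**Model description.** Fix an integer $K\ge2$ and a complex random variable $w$. For $N\geq K$, let $A_1,A_2,\dots$ be independent $N\times N$ matrices with independent rows. Row $i$ of $A_n$ has entries $w_{i1}(n),\dots,w_{iK}(n)$ in columns $I_{i1}(n),\dots,I_{iK}(n)$ and zeros elsewhere. The columns form a uniformly chosen $K$-tuple of distinct indices. The entries are independent copies of $w$, independent of the columns.

We always assume
$$
\mathbb P(w=0)=0\quad\text{and}\quad \mathbb E|w|^{p_0}<\infty\ \text{ for some }p_0>2. \tag{C1}
$$
Put $\Pi_n=A_n\cdots A_1$, and let $\|\cdot\|$ be the Euclidean operator norm. Since $\mathbb E\log_+\|A_1\|<\infty$, the Furstenberg–Kesten theorem [12] and subadditivity give, almost surely,
$$
\gamma_N:=\lim_{n\to\infty}\tfrac1n\log\|\Pi_n\|=\lim_{n\to\infty}\tfrac1n\mathbb E\log\|\Pi_n\|=\inf_{n\geq1}\tfrac1n\mathbb E\log\|\Pi_n\|\in[-\infty,\infty). \tag{2.1}
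$$
To exclude exact cancellations we use the condition
$$
\sup_{z\in\mathbb C}\mathbb E\big[(\log_-|w-z|)^2\big]<\infty, \tag{C2}
$$
where $\log_\pm t=\max(\pm\log t,0)$.

**Point of departure.** Define
$$
m=K\,\mathbb Ew,\qquad \kappa(s)=\log\big(K\,\mathbb E|w|^s\big),\qquad \gamma_*=\min_{0<s\le2}\frac{\kappa(s)}s .
$$
We have $\kappa(0)>0$, and $\kappa$ is either affine or strictly convex. Hence the minimum is attained at a unique $\alpha\in(0,2]$. Moreover $\kappa'(\alpha)\le\gamma_*$, with equality if $\alpha<2$. The prediction of [7] is that $\gamma_N$ tends to the tree free energy
$$
\gamma=\begin{cases}\gamma_*&\text{if }\alpha\le1,\\ \max(\gamma_*,\log|m|)&\text{if }\alpha>1.\end{cases}
$$

**The phase diagram.** Since $\log|m|\le\kappa(1)$, exactly one of the following regimes occurs.

- **I:** $\alpha>1$ and $\log|m|\ge\gamma_*$.
- **II:** $\alpha<1$, or $1\le\alpha<2$ and $\log|m|<\gamma_*$.
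- **III:** $\alpha=2$, $\kappa'(2)<\gamma_*$ and $\log|m|<\gamma_*$.
- **B1:** $\alpha=1$ and $\log|m|=\gamma_*$.
- **B2:** $\alpha=2$, $\kappa'(2)=\gamma_*$ and $\log|m|<\gamma_*$.

Regime II is the frozen phase, III is the interference phase, and B2 separates them. If $\kappa'(\alpha)=\gamma_*$, then $|w|$ is not constant, and we put
$$
\sigma^2=\kappa''(\alpha)>0,\qquad \chi=\tfrac12\pi^2\alpha\sigma^2 .
$$
Finally, set $\nu=\frac12$ in B1 and B2, and $\nu=1$ otherwise.

**Main theorems.** The first theorem is the Cook–Derrida formula.

**Theorem 2.1.** *If (C1) and (C2) hold, then $\lim_{N\to\infty}\gamma_N=\gamma$.*

The second describes the approach to the limit.

**Theorem 2.2.** *Assume (C1) and (C2).*

*(a) In I and III, there is $\theta>0$ such that $|\gamma_N-\gamma|\le N^{-\theta}$ for all large $N$.*

*(b) In II, B1 and B2,*
$$
\gamma_N=\gamma-\frac{\nu^2\chi+o(1)}{\log^2N}.
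$$

Without (C2), the same limits hold for products of finite length.

**Theorem 2.3.** *Assume (C1). Let $n=n(N)$ satisfy $n/\log N\to\infty$ and $\log n=o(\log N)$. Then $n^{-1}\log\|\Pi_n\|\to\gamma$ in probability. If also $n/\log^3N\to\infty$, then*
$$
\big(\gamma-n^{-1}\log\|\Pi_n\|\big)\log^2N
$$
*converges in probability to $0$ in I and III, and to $\nu^2\chi$ in the other regimes.*

**Remark 2.4.** The boundary $\log|m|=\gamma_*$, $1<\alpha<2$, of the frozen phase belongs to regime I, so there is no logarithmic correction on it. We do not determine the best exponent $\theta$ in Theorem 2.2(a).

Section 3 gives examples and comments on the assumptions. The theorems are proved in Section 4, using two families of deterministic test functions constructed in the appendix.

## 3 Discussion and examples

**Examples.** All five regimes occur in the first example.

**Example 3.1 (Gaussian weights).** Let $w=e^{(u+\mathrm iv)Z}$, where $Z$ is standard normal and $u>0$. Put $u_c=\sqrt{2\log K}$. Then
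$$
\kappa(s)=\log K+\tfrac12u^2s^2,\qquad \log|m|=\log K+\tfrac12(u^2-v^2),\qquad \alpha=\min(2,u_c/u).
$$

| Regime | Parameters | $\gamma$ |
|---|---|---|
| II | $u>u_c/2$, $\ u+\lvert v\rvert>u_c$ | $uu_c$ |
| III | $u<u_c/2$, $\ u^2+v^2>\log K$ | $\frac12\log K+u^2$ |
| B1 | $u=u_c$, $\ v=0$ | $uu_c$ |
| B2 | $u=u_c/2$, $\ \lvert v\rvert>u_c/2$ | $uu_c$ |
| I | all others | $\log K+\frac12(u^2-v^2)$ |

In II, B1 and B2 we have $\chi=\pi^2uu_c/2$. Here the argument of $w$ is a function of its modulus. The same table holds for the real weights $w=\varepsilon e^{uZ}$, where $\varepsilon$ is an independent sign with $|\mathbb E\varepsilon|=e^{-v^2/2}$.

**Example 3.2 (Random signs).** Let $K=2$ and let $w$ be uniform on $\{-1,1\}$. With positive probability, all rows of $A_1$ coincide and all rows of $A_2$ sum to zero. In that case $A_2A_1=0$. Thus $\gamma_N=-\infty$ for every $N$. Theorem 2.3 still applies, with $\gamma=\frac12\log2$.

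**Discussion of the assumptions.** Example 3.2 shows that (C2) cannot simply be omitted from Theorem 2.1. The condition holds, for instance, if $|w|$ or $\operatorname{Re}w$ has a bounded density. We use it only at the end of Section 4, to pass from finite to infinite products.

## 4 Proofs of the main results

**Notation and a finite-time estimate.** Write $L=\log N$. All estimates are for large $N$. The letters $C$ and $b$ denote positive constants that may change from line to line. They depend only on $K$, the law of $w$ and fixed auxiliary parameters. In B1 we have $|\mathbb Ew|=\mathbb E|w|$, so after multiplying by a constant of modulus one we assume $w>0$.

Let $x(n)=\Pi_nx(0)$. The initial vector will be one of the following:

- a vector $\zeta$ of independent uniform points on the unit circle, independent of the matrices;
- a constant vector $t\mathbf 1$ with $N^{-1}\le t\le1$.

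Let $\mathcal F_n=\sigma(x(0),A_1,\dots,A_n)$. Given $\mathcal F_n$, the coordinates of $x(n+1)$ are independent copies of $\sum_{j\le K}w_jx_{I_j}(n)$, where $(w_j,I_j)_{j\le K}$ is a fresh row.

For $\xi\in\mathbb C$, put $\langle\xi,z\rangle=\operatorname{Re}(\bar\xi z)$ and
$$
\varphi_n(\xi)=\frac1N\sum_ie^{\mathrm i\langle\xi,x_i(n)\rangle},\qquad \psi_{n+1}(\xi)=\mathbb E[\varphi_{n+1}(\xi)\mid\mathcal F_n].
$$
Sampling $K$ indices with and without replacement differ by at most $K^2/(2N)$ in total variation. Hence
$$
\big|\psi_{n+1}(\xi)-(\mathbb E_w\varphi_n(\bar w\xi))^K\big|\le K^2/N, \tag{4.1}
$$
where $\mathbb E_w$ integrates only over an independent copy of $w$.

**Proposition 4.1.** *Assume (C1) and fix $\epsilon>0$. Put $c_\pm=\gamma$ in I and III, and $c_\pm=\gamma-(1\mp\epsilon)\nu^2\chi/L^2$ otherwise. There are $\theta\in(0,\frac14)$, $C<\infty$ and a choice of $x(0)$ such that, for every $1\le n\le N^\theta$, each of the following has probability at least $1-N^{-\theta}$.*

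*(U) $\ \log\|\Pi_n\|\le c_+n+CL$.*

*(L) At least $N^{7/8}$ coordinates of $x(n)$ have modulus at least $e^{c_-n-CL}$.*

We may decrease $\theta$. It therefore suffices to prove each statement for $n$ up to some power of $N$, with a polynomially small probability of failure.

It also suffices to prove (U) with $\|\Pi_n\zeta\|_\infty$ in place of $\|\Pi_n\|$. Indeed, for a unit vector $e$ we have $\mathbb E|e^*\zeta|^2=1$ and $\mathbb E|e^*\zeta|^4\le2$. The Paley–Zygmund inequality, applied with a top right singular vector of $\Pi_n$, gives
$$
\mathbb P(\|\Pi_n\|>2t)\le8\,\mathbb P(\|\Pi_n\zeta\|_2>t).
$$

**Lower bounds outside regime I.** In II, III and B2, take $x(0)=\zeta$, $d=2$ and
$$
v_n(\xi)=1-|\varphi_n(\xi)|^2=\frac1{N^2}\sum_{i,j}\big(1-\cos\langle\xi,x_i(n)-x_j(n)\rangle\big).
$$
In B1, take $x(0)=\mathbf 1$, $d=1$ and $v_n(\xi)=N^{-1}\sum_i(1-e^{-|\xi|x_i(n)})$.

In both cases $0\le v_n\le1$. For $k\in\mathbb N$ and $\lambda>0$,
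$$
v_n(k\xi)\le k^dv_n(\xi),\qquad v_n(\xi)\le(\lambda|\xi|)^d+\frac4N\#\{i:|x_i(n)|>\lambda\}. \tag{4.2}
$$
For $d=2$, these follow from $1-\cos kt\le k^2(1-\cos t)$ and $1-|\varphi|^2\le2(1-\operatorname{Re}\varphi)$. For $d=1$, they follow from the concavity of $1-e^{-t}$.

Given $\vartheta\in(0,\frac14)$, define on $[0,1]$
$$
f(z)=1-(1-z)^K,\qquad F(z)=(1-N^{-\vartheta})f(z)-N^{3\vartheta-1}.
$$
The function $F$ is increasing and $K$-Lipschitz. Put $p_N=\exp(-N^{2\vartheta}/5)$.

**Lemma 4.2.** *For every $n\ge0$ and $\xi\in\mathbb C$,*
$$
\mathbb P\big(v_{n+1}(\xi)<F(\mathbb E_wv_n(\bar w\xi))\big)\le p_N .
$$
*There is also $b_0>0$ such that $\mathbb P(v_0(\xi)<b_0)\le p_N$ whenever $|\xi|\ge1$.*

*Proof.* Condition on $\mathcal F_n$. Let $Y=1-\cos\langle\xi,x_1(n+1)-x_2(n+1)\rangle$ if $d=2$, and $Y=1-e^{-|\xi|x_1(n+1)}$ if $d=1$. Then $0\le Y\le2$. By (4.1), or its analogue for Laplace transforms, and Jensen's inequality,
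$$
\bar v:=\mathbb EY\ge f(\mathbb E_wv_n(\bar w\xi))-2K^2/N .
$$

Let $\Upsilon$ be the average of $Y$ over all permutations of the coordinates. Then $v_{n+1}(\xi)\ge\Upsilon-2/N$. As in Hoeffding [14], splitting the coordinates into pairs writes $\Upsilon$ as an average of sample means, each of $k=\lfloor N/2\rfloor$ independent copies of $Y$. For $0<\eta<1$, Jensen's inequality and $Y^2\le2Y$ give
$$
\mathbb Ee^{-k\eta\Upsilon}\le(\mathbb Ee^{-\eta Y})^k\le e^{-k\eta(1-\eta)\bar v}.
$$
Hence $\mathbb P(\Upsilon\le(1-\eta)\bar v-z)\le e^{-k\eta z}$. Taking $\eta=N^{-\vartheta}$ and $z=\frac12N^{3\vartheta-1}$ proves the first claim.

For $d=2$, the same estimate applies at time $0$ with $\bar v=1-J_0(|\xi|)^2$, where $J_0$ is the Bessel function. Since $\sup_{r\ge1}|J_0(r)|<1$, the second claim follows. For $d=1$ it is immediate. ∎

*Proof of (L) in II, III, B1 and B2.* Take $\vartheta$, $c$ and $V$ from Lemma A.1, and define
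$$
V_n(\xi)=V(e^{cn}N^{-1/\alpha}|\xi|),\qquad \Delta_n=\sup_{\xi\ne0}\mathbb E\big(V_n(\xi)-v_n(\xi)\big)_+ .
$$
Suppose $V_{n+1}(\xi)>0$, and let $k$ be the integer that (A.1) provides for $r=e^{c(n+1)}N^{-1/\alpha}|\xi|$. By (4.2),
$$
V_{n+1}(\xi)-v_{n+1}(\xi)\le k^{-d}\big[F(\mathbb E_wV_n(k\bar w\xi))-v_{n+1}(k\xi)\big].
$$
By Lemma 4.2, outside an event of probability $p_N$ the right side is at most
$$
K\,\mathbb E_w\big(V_n(k\bar w\xi)-v_n(k\bar w\xi)\big)_+.
$$
Since $V\le1$, we obtain $\Delta_{n+1}\le K\Delta_n+p_N$.

If $V_0(\xi)>0$, then (A.1) gives $k$ with $k|\xi|\ge1$ and $k^dV_0(\xi)\le2KL^{-4}\le b_0$. Thus $\Delta_0\le p_N$, again by (4.2) and Lemma 4.2. Consequently,
$$
\Delta_n\le2K^np_N\le\exp(-N^\vartheta)\qquad\text{for }n\le N^\vartheta.
$$

Choose $|\xi|=N^{1/\alpha}e^{-cn-1}$, so that $V_n(\xi)=V(1/e)\ge L^{-6}$. By Markov's inequality, $v_n(\xi)\ge\frac12L^{-6}$ with probability at least $1-1/N$. Apply the second inequality in (4.2) with $\lambda=L^{-8}/|\xi|$. It shows that at least $NL^{-6}/10$ coordinates exceed $e^{cn}N^{-1/\alpha}L^{-8}$ in modulus.

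This proves (L) in II, B1 and B2, where $c\ge c_-$. In III we have $c=\gamma-N^{-\theta}$, so $cn\ge\gamma n-1$ for $n\le N^\theta$, and (L) follows as well. ∎

**The barrier estimate.** We next treat II, B2, and I with $\alpha<2$. In these cases $\kappa'(\alpha)=\gamma_*$. Define a real random variable $S$ by
$$
\mathbb Eg(S)=Ke^{-\alpha\gamma_*}\,\mathbb E\big[|w|^\alpha g(\gamma_*-\log|w|)\big].
$$
It has mean $0$ and variance $\sigma^2$, and $\mathbb Ee^{tS}<\infty$ for $\alpha-p_0\le t\le\alpha$.

Fix $\epsilon\in(0,\frac14)$ and set
$$
H_1=\frac{(1+\epsilon)L}\alpha,\qquad H=\frac{(1+2\epsilon)L}\alpha,\qquad \omega=\frac{\nu\pi\alpha}{(1+3\epsilon)L},\qquad \delta=\frac{\nu^2\chi}{(1+4\epsilon)^2L^2}. \tag{4.3}
$$
In regime I, put instead $\delta=\gamma_*-\log|m|\le0$. Let $c=\gamma_*-\delta$. Since $\epsilon$ is arbitrary, it suffices to prove (U) with $c$ in place of $c_+$.

We rescale by
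$$
\tilde w=e^{-c}w,\qquad \tilde m=e^{-c}m,\qquad X(n)=e^{-cn}x(n),\qquad \tilde\varphi_n(\xi)=\varphi_n(e^{-cn}\xi),
$$
and write $Z_n=N^{-1}\sum_iX_i(n)$. If $\alpha>1$, then $|\tilde m|\le1$. If $\alpha=1$, then $|\tilde m|\le m_0$ for a constant $m_0<1$. For $g\geq0$ define
$$
\mathcal Pg(h)=K\,\mathbb E\big[|\tilde w|^\alpha g(h-\log|\tilde w|)\big]=e^{\alpha\delta}\,\mathbb Eg(h+S-\delta).
$$

Fix $\beta\in(\alpha/2,\alpha)$, with $\beta>1$ if $\alpha>1$. Put $\theta_0=(1-1/\beta)/20$ if $\alpha>1$, and $\theta_0=1/20$ otherwise. We allow $x(0)=\zeta$ or $x(0)=N^{-\theta_0}\mathbf 1$. In both cases $\mathbb E|Z_0|\le N^{-\theta_0}$.

For a constant $\theta_1>0$ chosen below, let
$$
G_n=\frac1N\sum_i|X_i(n)|^\beta,\qquad \tau=\inf\{n:\|X(n)\|_\infty>e^{H_1}\text{ or }G_n>N^{\theta_1}\}.
$$
Note that $\tau\ge1$. We measure $X(n)$ at scale $e^h$ in two ways:
$$
q_n(h)=\frac1N\sum_i\min\big(1,e^{-2h}|X_i(n)|^2\big),\qquad u_n(h)=\frac1{2\pi}\int_0^{2\pi}\big|1-\tilde\varphi_n(e^{-h+\mathrm it})\big|\,dt .
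$$
The first is insensitive to sampling noise among the rare large coordinates. The second is insensitive to interference among the typical ones. Put
$$
Q_n(h)=e^{\alpha h}\,\mathbb E[q_n(h);\tau>n],\qquad U_n(h)=e^{\alpha h}\,\mathbb E[u_n(h);\tau>n],\qquad Q_n^*=\max_{k\le n}\sup_hQ_k(h).
$$

We need three moment bounds. The inequalities
$$
\min\Big(1,\Big|\sum_{j\le K}y_j\Big|^2\Big)\le K\sum_{j\le K}\min(1,|y_j|^2),\qquad \min(1,|\tilde wy|^2)\le(1+|\tilde w|^2)\min(1,|y|^2)
$$
give
$$
\mathbb E[q_{n+1}(h)\mid\mathcal F_n]\le Cq_n(h). \tag{4.4}
$$
Since $G_{n+1}\le1+\beta\int_0^\infty e^{\beta h}q_{n+1}(h)\,dh$ and $\beta<\alpha$, it follows that
$$
\mathbb E[G_{n+1};\tau>n]\le C(1+Q_n^*). \tag{4.5}
$$

Suppose $\alpha>1$. The von Bahr–Esseen inequality [1] states that $\mathbb E|\sum Y_i|^\beta\le2\sum\mathbb E|Y_i|^\beta$ for independent centered real variables and $1\le\beta\le2$. Applied to real and imaginary parts, it yields
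$$
\mathbb E\big[|Z_{k+1}-\tilde mZ_k|^\beta\mid\mathcal F_k\big]\le CN^{1-\beta}\,\mathbb E[G_{k+1}\mid\mathcal F_k].
$$
Use (4.5) and Hölder's inequality on $\{\tau>k\}$, and sum over $k<n$. Since $|\tilde m|\le1$, we get
$$
\mathbb E\big[|Z_n-\tilde m^nZ_0|;\tau>n\big]\le CN^{-19\theta_0}(1+Q_n^*)\qquad\text{for }n\le N^{\theta_0}. \tag{4.6}
$$
In particular, $\mathbb E[|Z_n|;\tau>n]\le CN^{-\theta_0}(1+Q_n^*)$.

**Lemma 4.3.** *There is a constant $C_0$, independent of $\theta_1$, such that the following hold for $n\le N^{\theta_0}$. In (i), $h\in\mathbb R$; in the others, $h\ge0$.*

*(i) $\ Q_n(h)\le C_0U_n(h)$.*

*(ii) $\ U_n(h)\le C_0Q_n^*+C_0N^{-\theta_0}(1+Q_n^*)e^{\alpha h/2}$.*

*(iii) $\ U_{n+1}(h)\le\mathcal PU_n(h)+C_0N^{-1/2}e^{\alpha h}$.*

*(iv) $\ Q_{n+1}(h)\le\mathcal PQ_n(h)+C_0N^{2\theta_1}e^{-(2\beta-\alpha)h}+C_0N^{\theta_1-\theta_0}(1+Q_n^*)$.*

*Proof.* (i) Taking real parts gives $u_n(h)\ge N^{-1}\sum_i(1-J_0(e^{-h}|X_i(n)|))$. Now use $1-J_0(r)\ge b\min(1,r^2)$.

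(ii) Write $y^\flat=y\mathbf 1_{\{|y|\le1\}}$ and $\mu_n(h)=N^{-1}\sum_i(e^{-h}X_i(n))^\flat$. Taylor's formula gives
$$
u_n(h)\le|\mu_n(h)|+2q_n(h). \tag{4.7}
$$
It remains to bound $W_n(h)=e^{\alpha h}\mathbb E[|\mu_n(h)|;\tau>n]$.

If $\alpha<1$, use $|\mu_n(h)|\le\int_{-\infty}^0e^tq_n(h+t)\,dt$. This gives $W_n(h)\le Q_n^*/(1-\alpha)$.

If $\alpha>1$, use
$$
|\mu_n(h)|\le e^{-h}|Z_n|+q_n(h)+\int_0^\infty e^tq_n(h+t)\,dt .
$$
The required bound follows from (4.6) and $\alpha-1\le\alpha/2$.

If $\alpha=1$, use the elementary inequalities
$$
\Big|\Big(\sum_jy_j\Big)^\flat-\sum_jy_j^\flat\Big|\le(K+1)\sum_j\mathbf 1_{\{|y_j|>1/K\}},\qquad \big|(\tilde wy)^\flat-\tilde wy^\flat\big|\le(1+|\tilde w|^2)\min(1,|y|^2).
$$
They show that $|\mathbb E[\mu_{n+1}(h)\mid\mathcal F_n]-\tilde m\mu_n(h)|\le Cq_n(h)$. By (4.4), the conditional variance of $\mu_{n+1}(h)$ is at most $Cq_n(h)/N$. Therefore
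$$
W_{n+1}(h)\le m_0W_n(h)+CQ_n^*+Ce^{h/2}(Q_n^*/N)^{1/2}.
$$
Since $W_0(h)\le N^{-\theta_0}$ and $m_0<1$, iteration proves (ii).

(iii) For $|z|\le1$ we have $|1-z^K|\le K|1-z|$. The conditional variance of $\tilde\varphi_{n+1}(\xi)$ is at most $1/N$. Together with (4.1) and averaging over the argument of $\xi$, this gives
$$
\mathbb E[u_{n+1}(h)\mid\mathcal F_n]\le K\,\mathbb E_wu_n(h-\log|\tilde w|)+CN^{-1/2}.
$$
Multiply by $e^{\alpha h}$ and integrate over $\{\tau>n\}$, which contains $\{\tau>n+1\}$.

(iv) Put $y_j=e^{-h}\tilde w_jX_{I_j}(n)$. Then
$$
\min\Big(1,\Big|\sum_jy_j\Big|^2\Big)\le\sum_j\mathbf 1_{\{|y_j|>1\}}+\Big|\sum_jy_j^\flat\Big|^2=\sum_j\min(1,|y_j|^2)+\sum_{j\ne k}y_j^\flat\overline{y_k^\flat}.
$$
The first sum on the right contributes $\mathcal PQ_n(h)$. For the second, let $z_l=\mathbb E_w(e^{-h}\tilde wX_l(n))^\flat$. For $j\ne k$,
$$
\mathbb E\big[y_j^\flat\overline{y_k^\flat}\mid\mathcal F_n\big]=\frac1{N(N-1)}\sum_{l\ne l'}z_l\overline{z_{l'}}\le2\big|\mathbb E[y_1^\flat\mid\mathcal F_n]\big|^2 .
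$$
If $\alpha\le1$, then $|y^\flat|\le|y|^\beta$. If $\alpha>1$, then $|y-y^\flat|\le|y|^\beta$. Hence
$$
\big|\mathbb E[y_1^\flat\mid\mathcal F_n]\big|\le Ce^{-\beta h}G_n+\mathbf 1_{\{\alpha>1\}}e^{-h}|Z_n|.
$$
On $\{\tau>n\}$ we have $G_n\le N^{\theta_1}$. If $\alpha>1$, we also have $|Z_n|^2\le N^{\theta_1}|Z_n|$ there. Now (4.6) and $e^{(\alpha-2)h}\le1$ give (iv). ∎

We will use (iii) at low scales and (iv) at high scales. Passing between them through (i) and (ii) costs constant factors. These are recovered by letting the two ranges overlap widely.

**Lemma 4.4.** *There are $\theta_1\in(0,\min(\epsilon,\theta_0/2))$ and $M<\infty$ such that $Q_n^*\le M$ for all $n\le N^{\theta_0}$.*

*Proof.* We use the functions $g_{\eta,\lambda}$ of Lemma A.2. Put
$$
\eta_0=\frac{\nu\pi\epsilon}{4(1+3\epsilon)},\qquad L_1=\frac{\theta_0L}{2\alpha},\qquad t_1=\omega L_1\le\frac\pi{40}.
$$
Neither $\eta_0$ nor $t_1$ depends on $N$. Choose $\eta\in(0,t_1)$ with $3\eta C_0^2\le\sin\eta_0\sin t_1$. Set
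$$
L_0=\eta/\omega,\qquad g=g_{\eta_0,\nu\pi},\qquad \hat g=g_{\eta,\pi/2}.
$$
Inequality (A.4) holds for $g$ on $[0,H]$ and for $\hat g$ on $[0,L_1]$. Moreover, $\hat g\le3\eta$ on $(-\infty,L_0]$ and $\hat g\ge\sin t_1$ on $[L_1,\infty)$.

Put $\hat M=C_0M/\sin t_1$, with $M$ so large that $M\sin\eta_0\ge1$ and $\hat M\sin\eta\ge2$. Since $L_0/L$ is constant, we can choose $\theta_1$ in the stated range with $N^{3\theta_1}\le e^{(2\beta-\alpha)L_0}$.

We prove by induction that, for all $h\in\mathbb R$,
$$
Q_n(h)\le Mg(h),\qquad U_n(h)\le\hat M\hat g(h)+N^{-\theta_0/2}e^{\alpha h/2}. \tag{4.8}
$$
At time $0$ we have $Q_0\le1$. For $h<0$ we always have $U_n(h)\le2\le\hat M\hat g(h)$. For $h\ge0$, (4.7) gives $U_0(h)\le2+N^{-\theta_0}e^{\alpha h/2}$. So (4.8) holds for $n=0$.

Assume (4.8) up to time $n$, where $n+1\le N^{\theta_0}$.

*Step 1.* For $0\le h\le L_1$, Lemma 4.3(iii), (A.4) and $\mathbb Ee^{\alpha S/2}<\infty$ give
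$$
U_{n+1}(h)\le\hat M\big(\hat g(h)-bL^{-2}\big)+CN^{-\theta_0/4}\le\hat M\hat g(h).
$$

*Step 2.* For $h\le L_0$, Lemma 4.3(i) now gives
$$
Q_{n+1}(h)\le3\eta C_0\hat M\le M\sin\eta_0\le Mg(h).
$$

*Step 3.* For $L_0\le h\le H$, Lemma 4.3(iv) and (A.4) give
$$
Q_{n+1}(h)\le M\big(g(h)-bL^{-2}\big)+CN^{-\theta_1}\le Mg(h).
$$

*Step 4.* Let $h>H$. On $\{\tau>n+1\}$, no coordinate of $X(n+1)$ exceeds $e^{H_1}$ in modulus. Hence
$$
Q_{n+1}(h)=e^{-(2-\alpha)(h-H_1)}Q_{n+1}(H_1).
$$
If $\alpha<2$, this is at most $MN^{-(2-\alpha)\epsilon/\alpha}\le Mg(h)$. If $\alpha=2$, then $\nu=\frac12$ and $g$ is nondecreasing, so it is at most $Mg(H_1)\le Mg(h)$.

*Step 5.* We now know that $Q_{n+1}^*\le M$. For $h\ge L_1$, Lemma 4.3(ii) gives
$$
U_{n+1}(h)\le C_0M+CN^{-\theta_0}e^{\alpha h/2}\le\hat M\hat g(h)+N^{-\theta_0/2}e^{\alpha h/2}.
$$
This completes the induction. ∎

*Proof of (U) in II and B2, and of (U) and (L) in I with $\alpha<2$.* By (4.4), (4.5) and Lemma 4.4, for $n\le N^{\theta_0}$,
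$$
\mathbb P(\tau=n+1)\le N\,\mathbb E[q_{n+1}(H_1);\tau>n]+N^{-\theta_1}\mathbb E[G_{n+1};\tau>n]\le C(N^{-\epsilon}+N^{-\theta_1}).
$$
Thus $\mathbb P(\tau\le N^{\theta_1/2})\le CN^{-\theta_1/2}$. Taking $x(0)=\zeta$ proves (U).

In regime I, take $x(0)=N^{-\theta_0}\mathbf 1$ and $n\le N^{\theta_1/2}$. Here $|\tilde m|=1$. By (4.6), with probability at least $1-CN^{-\theta_1/2}$ we have $|Z_n|\ge\frac12N^{-\theta_0}$ and $G_n\le N^{\theta_0}$. On this event, let $\phi$ be the fraction of indices with $|X_i(n)|>\frac14N^{-\theta_0}$. Hölder's inequality gives
$$
\tfrac14N^{-\theta_0}\le\phi^{1-1/\beta}G_n^{1/\beta}\le\phi^{20\theta_0}N^{\theta_0}.
$$
Hence $\phi\ge bN^{-1/10}\ge N^{-1/8}$, which is (L). ∎

**The remaining cases.** Two shorter arguments complete the proof of Proposition 4.1.

*Proof of (U) in B1.* Keep (4.3), the rescaling, the operator $\mathcal P$ and the nondecreasing function $g=g_{\eta_0,\pi/2}$. Take $x(0)=\zeta$. Let $\tau$ be the first time that $\|X(n)\|_\infty>e^{H_1}$, and define $Q_n$ using
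$$
q_n(h)=\frac1N\sum_i\min\big(1,e^{-h}|X_i(n)|\big).
$$
By subadditivity, $e^h\mathbb E[q_{n+1}(h);\tau>n]\le\mathcal PQ_n(h)$. Moreover, $Q_0\le1$, $Q_n\le1$ on $(-\infty,0]$, and $Q_n$ is constant on $[H_1,\infty)$. Induction and (A.4) give $Q_n\le g/\sin\eta_0$ for all $n$. Therefore
$$
\mathbb P(\tau=n+1)\le Ne^{-H_1}\mathcal PQ_n(H_1)\le CN^{-\epsilon},
$$
and (U) follows. ∎

*Proof of (U) in III, and of (U) and (L) in I with $\alpha=2$.* Rescale with $c=\gamma$. Then $K\mathbb E|\tilde w|^2\le1$ and $|\tilde m|\le1$. Put $D_n=\mathbb E|X_1(n)|^2$ and $P_n=\mathbb E|Z_n|^2$. Expanding squares and using $\sum_{l\ne l'}X_l(n)\overline{X_{l'}(n)}\le N^2|Z_n|^2$, we get
$$
D_{n+1}\le D_n+2P_n,\qquad P_{n+1}\le P_n+D_{n+1}/N,\qquad D_0,P_0\le1 .
$$
By induction, $P_n\le2$ and $D_n\le1+4n$ for $n\le N^{1/20}$. With $x(0)=\zeta$, Markov's inequality gives (U).

In regime I, take $x(0)=\mathbf 1$. Then $\tilde m^{-n}Z_n$ is a martingale that starts at $1$ and has variance at most $n(1+4n)/N$. With probability at least $1-CN^{-1/20}$, we therefore have $|Z_n|\ge\frac12$ and $N^{-1}\sum_i|X_i(n)|^2\le N^{1/10}$. By the Cauchy–Schwarz inequality, at least $N^{9/10}/16$ coordinates of $X(n)$ then exceed $\frac14$ in modulus. This is (L). ∎

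**Proofs of Theorems 2.1, 2.2 and 2.3.** Theorem 2.3 follows from Proposition 4.1, because $\|\Pi_n\|\ge N^{-1/2}\|x(n)\|_\infty$ and $\epsilon$ is arbitrary.

For Theorems 2.1 and 2.2, assume (C2) and put $T=\lfloor N^\theta\rfloor$. It suffices to prove
$$
c_--CLN^{-\theta/2}\le\gamma_N\le c_++CLN^{-\theta/2}. \tag{4.9}
$$

*Upper bound.* Since $\|A_1\|\le\sum_{i,j}|w_{ij}(1)|$, we have $\mathbb P(\log_+\|A_1\|>L+t)\le Ce^{-t}$. Thus $\log_+\|\Pi_T\|$ has $L^2$-norm at most $CTL$. Use (U), and apply the Cauchy–Schwarz inequality on the event where it fails. This gives
$$
\mathbb E\log\|\Pi_T\|\le c_+T+CL+CTLN^{-\theta/2}.
$$
The upper bound in (4.9) follows from (2.1).

*A finite-size criterion.* By (C2), there is a constant $C_1$ such that
$$
\mathbb E\log|wz_1+z_2|\ge\log|z_1|-C_1\qquad(z_1,z_2\in\mathbb C). \tag{4.10}
$$
Put $\Lambda_n=\mathbb E\log\max_l|(\Pi_n)_{1l}|$, so that $\Lambda_0=0$. Write $\Pi_{n+1+k}=\Pi'A_{k+1}\Pi_k$, where the factors are independent and $\Pi'$ has the law of $\Pi_n$.

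Choose $i$ maximizing $|\Pi'_{1i}|$, put $l=I_{i1}(k+1)$, and choose $j$ maximizing $|(\Pi_k)_{lj}|$. The $(1,j)$ entry of the product is an affine function of $w_{i1}(k+1)$ with coefficient $\Pi'_{1i}(\Pi_k)_{lj}$. The index $l$ is independent of $\Pi_k$, whose row maxima are identically distributed. Conditioning on everything except this weight, we obtain from (4.10)
$$
\Lambda_{n+1+k}\ge\Lambda_n+\Lambda_k-C_1 .
$$
In particular, every $\Lambda_n$ is finite. Iterating and using (2.1), we get
$$
\gamma_N\ge\frac{\Lambda_n-C_1}{n+1}\qquad\text{for every }n\ge0. \tag{4.11}
$$

*Lower bound.* Take the initial vector from (L). Call $(n-1,I_{ij}(n))$, $j\le K$, the parents of $(n,i)$. For each $j$, the value $x_i(n)$ is an affine function of $w_{ij}(n)$ whose coefficient is the value at the $j$th parent. By (C2), Minkowski's inequality and induction, all coordinates are almost surely nonzero, and
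$$
\big\|\log_-|x_i(n)|\big\|_{L^2}\le L+Cn. \tag{4.12}
$$

Let $r=\lfloor L/(4\log K)\rfloor$, and follow the ancestors of $(T+r,1)$ back to time $T$. With probability at least $1-CK^{2r}/N\ge1-CN^{-1/2}$, no two ancestral lines meet. Given this, the ancestors at time $T$ form a uniform subset of size $K^r\ge N^{1/4}/K$, independent of $\mathcal F_T$.

Let $\Gamma$ be the event that some ancestor $l$ satisfies $|x_l(T)|\ge e^{c_-T-CL}$. By (L),
$$
\mathbb P(\Gamma^c)\le N^{-\theta}+CN^{-1/2}+(1-N^{-1/8})^{K^r}\le2N^{-\theta}.
$$
On $\Gamma$, choose an ancestral line leading to such an $l$. On $\Gamma^c$, follow first parents, and note that the endpoint of that line is independent of $\mathcal F_T$. The chosen line depends only on $\mathcal F_T$ and the later column indices. We may therefore apply (4.10) successively to its $r$ weights. Using (4.12) and the Cauchy–Schwarz inequality on $\Gamma^c$, we obtain
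$$
\mathbb E\log|x_1(T+r)|\ge c_-T-CL-C_1r-CTN^{-\theta/2}.
$$
Finally, $\|x(0)\|_\infty\le1$ implies $\Lambda_{T+r}\ge\mathbb E\log|x_1(T+r)|-L$. Now (4.11) with $n=T+r$ gives the lower bound in (4.9). ∎

## A Auxiliary results

**Lemma A.1.** *Consider II, III, B1 or B2, and fix $\epsilon>0$. There is $\vartheta\in(0,\frac14)$ such that, for large $N$, there are a number $c$ and a continuous function $V:(0,\infty)\to[0,2L^{-4}]$ with the following properties. First, $V(1/e)\ge L^{-6}$. Second, whenever $V(r)>0$, some $k\in\mathbb N$ satisfies*
$$
kr\ge N^{-1/\alpha},\qquad k^dV(r)\le F\big(\mathbb EV(kre^{-c}|w|)\big). \tag{A.1}
$$
*One can take $c=\gamma-N^{-\theta}$ for some $\theta>0$ in III, and $c\ge\gamma-(1+\epsilon)\nu^2\chi/L^2$ in the other cases.*

*Proof.* Put $a=L^{-4}$ and $Y=e^{-c}|w|$. We use the bound
$$
F(z)\ge Kz-K^2z^2-KN^{-\vartheta}z-N^{3\vartheta-1}. \tag{A.2}
$$

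*Regime III.* Choose $p\in(2,\min(3,p_0))$ with $\kappa(p)<p\gamma_*$. Take $\vartheta=1/10$, $\theta=(p-2)/20$, $c=\gamma_*-N^{-\theta}$, and the classical KPP subsolution
$$
V(r)=a(r^2-r^p)_+.
$$
Then $K\mathbb EY^2\ge1+2N^{-\theta}$ and $K\mathbb EY^p\le1-b$. So $z=\mathbb EV(rY)$ satisfies
$$
Kz\ge a\big((1+2N^{-\theta})r^2-(1-b)r^p\big),\qquad z\le Car^2 .
$$
For $N^{-1/4}\le r\le1$, we have $K^2z^2\le abr^p$ and $KN^{-\vartheta}z+N^{3\vartheta-1}\le aN^{-\theta}r^2$. Thus
$$
F(\mathbb EV(rY))\ge a\big((1+N^{-\theta})r^2-r^p\big),
$$
and (A.1) holds with $k=1$.

For $r<N^{-1/4}$, choose $k$ with $kr\in[N^{-1/4},2N^{-1/4}]$. Then $(kr)^{p-2}\le N^{-\theta}$, so $F(\mathbb EV(krY))\ge a(kr)^2\ge k^2V(r)$.

*Regimes II, B1 and B2.* Fix $\varepsilon\in(0,\frac14)$. Within this proof, put $\vartheta=\varepsilon/4$ and
$$
H=\frac{(1-\varepsilon)L}\alpha,\qquad \omega=\begin{cases}\pi/H&\text{in II},\\(1+\varepsilon)\pi/(2H)&\text{in B1 and B2},\end{cases}\qquad c=\gamma_*-(1+\varepsilon)\frac{\sigma^2\omega^2}{2\alpha}.
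$$
For small $\varepsilon$, this $c$ satisfies the asserted bound.

The function $\kappa$ is analytic near $\alpha$, and $\operatorname{Im}\kappa(s+\mathrm i\omega)=\omega\kappa'(s)+O(\omega^3)$ for real $s$ near $\alpha$. Since $\kappa'(\alpha)=\gamma_*$ and $\kappa''(\alpha)>0$, the intermediate value theorem gives $s=\alpha+O(\omega^2)$ with $\operatorname{Im}\kappa(s+\mathrm i\omega)=c\omega$. Then $\rho=K\mathbb EY^{s+\mathrm i\omega}$ is real and positive, and
$$
\log\rho=\alpha(\gamma_*-c)-\tfrac12\sigma^2\omega^2+O(\omega^4)=\tfrac12\varepsilon\sigma^2\omega^2+O(\omega^4).
$$

Put $\ell(h)=e^{(\alpha-s)h}\sin\omega h$, and define
$$
\tilde V(e^{-h})=ae^{-\alpha h}\ell(h),\qquad V(e^{-h})=ae^{-\alpha h}\,\ell(\min(h,H))\,\mathbf 1_{\{h\ge0\}}.
$$
Since $(\alpha-s)H\to0$, we have $0\le V(r)\le2a\min(1,r^\alpha)$ and $V(1/e)\ge L^{-6}$. Also $\tilde V(r)=-a\operatorname{Im}r^{s+\mathrm i\omega}$, so $K\mathbb E\tilde V(rY)=\rho\tilde V(r)$.

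We have $\ell\le0$ on $[-H,0]$. In II, $\ell\le0=\ell(H)$ on $[H,2H]$. In B1 and B2, $\ell$ is decreasing on $[H-1,2H]$, because $\cos\omega h\le-b$ there. In all cases, $V(e^{-h})\ge\tilde V(e^{-h})$ for $-H\le h\le2H$.

We claim that, for $r=e^{-h}$ with $0\le h\le H$,
$$
K\,\mathbb EV(rY)\ge V(r)+b\,ar^\alpha\omega^3. \tag{A.3}
$$

First let $h$ be within distance $h_1\le1$ of a zero of $\ell$ in $[0,H]$. Such a zero is an endpoint of the interval. Since $S$ is centered and nondegenerate, $\log|w|-\gamma_*$ takes both signs. So there is $b_1>0$ such that $\log Y$ lies in each of the intervals $\pm[b_1,1/b_1]$ with probability at least $b_1$. Keeping only steps into $[0,H]$ gives $K\mathbb EV(rY)\ge b_2ar^\alpha\omega$, with $b_2>0$ independent of $h_1$. On the other hand, $V(r)\le2h_1ar^\alpha\omega$. Taking $h_1=\min(1,b_2/4)$ proves (A.3) for these $h$.

For all other $h\in[0,H]$, we have $\ell(h)\ge h_1\omega/2$ and
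$$
K\,\mathbb EV(rY)\ge\rho V(r)-Kar^s\,\mathbb E\big[Y^s;|\log Y|>H\big].
$$
The last expectation is at most $Ce^{-bH}$, and $\rho-1\ge b\omega^2$. This proves (A.3).

Now $z=\mathbb EV(rY)\le Car^\alpha$, and $r^\alpha\ge N^{\varepsilon-1}$ for $e^{-H}\le r\le1$. All three error terms in (A.2) are therefore $o(ar^\alpha\omega^3)$, uniformly in this range. So (A.1) holds there with $k=1$.

In II, $V$ vanishes outside this range. In B1 and B2 we have $d=\alpha$. For $r<e^{-H}$, choose $k$ with $kr\in[e^{-H},2e^{-H}]$. The monotonicity of $\ell$ on $[H-1,H]$ gives
$$
k^dV(r)=a(kr)^\alpha\ell(H)\le V(kr)\le F(\mathbb EV(krY)).\qquad∎
$$

**Lemma A.2.** *Let $\omega$, $\delta$ and $\mathcal P$ be as in the barrier estimate. Fix $\eta\in(0,\pi/16)$ and $\lambda\in\{\pi/2,\pi\}$. Define $g_{\eta,\lambda}(h)=\sin t$, where $t$ is the point of $[\eta,\lambda-\eta]$ nearest to $\omega h+2\eta$. Then $\sin\eta\le g_{\eta,\lambda}\le1$, and there is $b>0$ such that, for large $N$,*
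$$
\mathcal Pg_{\eta,\lambda}(h)\le g_{\eta,\lambda}(h)-bL^{-2}\qquad\text{whenever }0\le\omega h\le\lambda-4\eta. \tag{A.4}
$$

*Proof.* Write $g=g_{\eta,\lambda}$. The bounds on $g$ are clear, and $g$ is $\omega$-Lipschitz. If $\delta$ is a negative constant, then $\mathcal Pg\le e^{\alpha\delta}(g+C\omega)$, which gives (A.4).

Otherwise, (4.3) gives $0\le\alpha\delta\le\frac12\sigma^2\omega^2\big(\frac{1+3\epsilon}{1+4\epsilon}\big)^2$. In the stated range, $t=\omega h+2\eta$ is at distance at least $\eta$ from the endpoints of $[\eta,\lambda-\eta]$. Since $\mathbb P(\omega|S-\delta|>\eta)=O(\omega^3)$, Taylor's formula yields
$$
\mathbb Eg(h+S-\delta)=\mathbb E\sin\big(t+\omega(S-\delta)\big)+O(\omega^3)=\big(1-\tfrac12\sigma^2\omega^2\big)\sin t+O(\omega^3).
$$
Multiplying by $e^{\alpha\delta}$ and using $\sin t\ge\sin\eta$ proves (A.4). ∎
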